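\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,booktabs,tikz}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{cnv}{Convention}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\set}[1]{{\left\{#1\right\}}}
\newcommand{\abs}[1]{{\left\vert#1\right\vert}}
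\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}

\title[Fat nexi and block determinants]{Graph hypersurface complements,\\ fat nexi and block determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C31; Secondary 14M12, 81Q30}
\keywords{Kirchhoff polynomial, Laplacian, fat nexus, Grothendieck ring, Euler characteristic}

\begin{document}

\begin{abstract}
Denham, Pol, Schulze and Walther proved that the class of the projective graph hypersurface complement of a graph with a nexus or a fat nexus is divisible by the class of the $1$-torus.
We give an elementary proof, over any field, by cutting the complement into explicit pieces that have the torus as a direct factor.
The only result we quote is the Matrix-Tree Theorem.
We also give a short proof of their theorem that every integer is the Euler characteristic of such a complement for some graph.
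\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G=(\V,\E)$ be a finite graph and $\KK$ a field.
The \emph{Kirchhoff polynomial} of $G$ is
\[
\psi_G=\sum_T\prod_{e\in T}x_e,
\]
where $T\subseteq\E$ runs over the forests that consist of a spanning tree in each component of $G$.
It cuts out the \emph{graph hypersurface} $X_G\subseteq\PP\KK^\E$, with complement $Y_G$.
These varieties come from the study of Feynman integrals, and they can be very complicated (see \cite{BB03}).

\begin{cnv}
Loops and multiple edges are allowed, but every graph has an edge that is not a loop.
\end{cnv}

We are concerned with the class $[Y_G]$ in the Grothendieck ring $\K_0(\Var_\KK)$ modulo $\TT=[\GG_m]$.
For $\KK=\CC$ this residue determines the Euler characteristic $\chi(Y_G)$.
A conjecture of Aluffi (see \cite[Conj.~3.6]{BM13}), rewritten for $\psi_G$ in \cite{DPSW21}, predicted that $\abs{\chi(Y_G)}\le1$.
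Denham, Pol, Schulze and Walther proved that $[Y_G]\equiv0\mod\TT$ for a large class of graphs, those with a \emph{fat nexus}.
They also refuted the conjecture by realizing every integer as $[Y_G]\mod\TT$ (see \cite[Thms.~2.6, 2.11]{DPSW21}).

\smallskip

Their proof of the first statement runs as follows.
Loops, parallel edges and cut-vertices are removed by separate computations.
A splitting of the Hadamard square of the graph configuration then gives a $\GG_m$-action on $X_G$, and its fixed point scheme is determined.
Finally, $X_G$ is integral by \cite{DSW21}, and a theorem of Bia{\l}ynicki-Birula (see \cite{Bia73}) compares $[X_G]$ with the class of the fixed point scheme.

In this note we replace these steps by one lemma on block determinants (see Lemma~\ref{block}).
If we take the diagonal entries of the Laplacian at the neighbors of the fat nexus as coordinates, then
\[
\psi_G=\det\begin{pmatrix}A(a)&B(b)\\B(b)^\top&C(c)\end{pmatrix}
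\]
for three disjoint groups of variables $a,b,c$.
At each point of $Y_G$ both $a$ and $(b,c)$ are non-zero.
The first non-zero entry of $a$ is normalized by passing to an affine chart, and the first non-zero entry of $(b,c)$ is then the coordinate on a direct factor $\GG_m$.
Loops, parallel edges and cut-vertices are covered by the same argument.

The symmetry behind this is not new.
The scaling $(a,tb,t^2c)$ is a coordinate form of the action in \cite[Thm.~6.3]{DPSW21}, which builds on work of M\"uller-Stach and Westrich (see \cite{MSW15}).
For graphs with an apex, the change of coordinates was used by Stanley (see \cite[Thm.~3.3]{Sta98}).
Our contribution is the direct decomposition of $Y_G$, which needs neither irreducibility nor any theory of fixed points.

\smallskip

For the second statement we use subdivided wheels, generalizing those of \cite[Ex.~8.4]{DPSW21}, and a known rule for edges in series (see \cite[Prop.~5.2]{AM11} and \cite[Cor.~7.6]{DPSW21}).
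We prove the case of this rule that we need by eliminating variables in the manner of Stembridge (see \cite{Ste98}).
This avoids the matroid duality, Cremona transformation and toric stratification used in \cite{DPSW21}.

\smallskip

The results are stated in \S\ref{summary}.
The main theorem is proved in \S\ref{blocks} and \S\ref{nexi}.
The remaining \S\ref{series} and \S\ref{wheels} serve only for the counter-examples to Aluffi's conjecture.

\section{Summary of results}\label{summary}

We recall the terminology of \cite[\S2]{DPSW21}.
Two distinct vertices joined by an edge are called \emph{neighbors}.

\begin{dfn}[Simplification]
Remove the loops of $G$, keep one edge from each class of parallel edges, and discard the vertices that are now isolated.
The result is the \emph{simplification} $\wt G$.
\end{dfn}

\begin{dfn}[Nexi and fat nexi]\label{fat}
A vertex $v_0\in\V$ is a \emph{nexus} if $G-v_0$ is disconnected.
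Write $\V_0$ for the set consisting of $v_0$ and its neighbors.
The vertex $v_0$ is a \emph{fat nexus} if there is a partition $\V=\set{v_0}\sqcup\V_1\sqcup\V_2$ such that
\begin{enumerate}
\item[(a)] $\V_1$ and $\V_2$ are non-empty,
\item[(b)] every edge from $\V_1$ to $\V_2$ has both ends in $\V_0$, and
\item[(c)] $\V_0\ne\V$ or $\abs{\V_1}\ne\abs{\V_2}$.
\end{enumerate}
\end{dfn}

Set $\LL:=[\AA^1]=\TT+1$.
The standard affine cells of projective space show that
\begin{equation}\label{proj}
[X_G]+[Y_G]=1+\LL+\dots+\LL^{\abs\E-1}\equiv\abs\E\mod\TT.
\end{equation}

\begin{thm}[{\cite[Thm.~2.6]{DPSW21}}]\label{main}
If $\wt G$ has a nexus or a fat nexus, then in $\K_0(\Var_\KK)$
\[
[Y_G]\equiv0\mod\TT\qquad\text{and}\qquad[X_G]\equiv\abs\E\mod\TT.
\]
\end{thm}

Since $\chi(\CC^*)=0$, this has the following consequence.

\begin{cor}
If $\KK=\CC$ and $\wt G$ has a nexus or a fat nexus, then $\chi(Y_G)=0$ and $\chi(X_G)=\abs\E$.\qed
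\end{cor}

Without the hypothesis, any integer can occur.

\begin{thm}[{see \cite[Thm.~2.11]{DPSW21}}]\label{all}
Every $n\in\ZZ$ satisfies $n\equiv[Y_G]\mod\TT$ for some simple planar graph $G$.
\end{thm}

\section{Block determinants}\label{blocks}

All of the geometry needed for Theorem~\ref{main} is in the following lemma.

\begin{lem}\label{block}
Let $a,b,c$ be disjoint, possibly empty tuples of variables, and let $p,q\ge1$.
Let $A(a)$, $B(b)$ and $C(c)$ be matrices of linear forms over $\KK$ in the indicated variables, of sizes $p\times p$, $p\times q$ and $q\times q$.
Suppose that $p>q$ or that $B$ has a zero row.
Set
\[
f(a,b,c):=\det\begin{pmatrix}A(a)&B(b)\\B(b)^\top&C(c)\end{pmatrix},\qquad
Y:=\set{(a:b:c)\mid f(a,b,c)\ne0}.
\]
Then $Y$ is a finite disjoint union of locally closed subvarieties, each isomorphic to a product with $\GG_m$.
In particular, $[Y]\equiv0\mod\TT$.
\end{lem}

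\begin{proof}
Multiplying the last $q$ rows and the last $q$ columns by $t$, or only the last $q$ rows in case $b=0$, gives
\begin{equation}\label{scale}
f(a,tb,t^2c)=t^{2q}\cdot f(a,b,c),\qquad f(a,0,tc)=t^q\cdot f(a,0,c).
\end{equation}
If $a=0$, then the first $p$ rows $(0\ \ B)$ are linearly dependent by hypothesis.
If $y:=(b,c)=0$, then the last $q$ rows vanish.
So $a\ne0$ and $y\ne0$ on $Y$, and
\[
Y=\bigsqcup_{i,j}Y_{i,j},
\]
where $Y_{i,j}$ is the locally closed set on which the first non-zero entries of $a$ and $y$ are $a_i$ and $y_j$.
View $Y_{i,j}$ in the affine chart $a_i=1$, and let $Z_{i,j}\subseteq Y_{i,j}$ be defined by $y_j=1$.
If $y_j$ belongs to $c$, then $b=0$ on $Y_{i,j}$.
Hence \eqref{scale} yields a morphism
\[
\GG_m\times Z_{i,j}\to Y_{i,j},\qquad
(t,(a,b,c))\mapsto
\begin{cases}
(a,tb,t^2c)&\text{if $y_j$ belongs to $b$,}\\
(a,0,tc)&\text{if $y_j$ belongs to $c$.}
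\end{cases}
\]
It is an isomorphism: the inverse reads off $t=y_j$ and applies the same scaling with $t^{-1}$.
Thus $[Y]=\TT\cdot\sum_{i,j}[Z_{i,j}]$.
\end{proof}

\section{Block determinants from fat nexi}\label{nexi}

Suppose that $G$ is connected and fix $v_0\in\V$.
The \emph{reduced Laplacian} $Q$ is the symmetric matrix indexed by $\V\setminus\set{v_0}$ with entries
\[
Q_{u,v}=-\sum_{e\text{ joins $u$ and $v$}}x_e\quad(u\ne v),\qquad
Q_{v,v}=\sum_{e\text{ non-loop at $v$}}x_e.
\]
The Matrix-Tree Theorem states that $\psi_G=\det Q$ (see \cite[Thm.~3.1]{Sta98}).
The version for simple graphs given there suffices, since loops occur on neither side and parallel edges enter both sides through the sum of their variables.

\begin{proof}[Proof of Theorem~\ref{main}]
Choose a vertex in each component of $G$ and identify the chosen vertices.
This creates no cycles, so it preserves $\E$ and $\psi_G$.
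It does not change $\wt G$ if $\wt G$ is connected, and otherwise it produces a nexus of the new simplification.
We may thus assume that $G$ is connected.
Then $G$ and $\wt G$ have the same vertices and the same pairs of neighbors.

Let $v_0$ be a nexus or a fat nexus.
There is a partition $\V=\set{v_0}\sqcup\V_1\sqcup\V_2$ that satisfies (a) and (b) of Definition~\ref{fat} and
\begin{equation}\label{unbalanced}
\abs{\V_1}>\abs{\V_2}\quad\text{or}\quad\text{some vertex of $\V_1$ has no neighbor in $\V_2$.}
\end{equation}
Indeed, for a nexus let $\V_1$ be the vertex set of a component of $G-v_0$.
For a fat nexus use the given partition.
By (c), its parts can be numbered so that $\V_1\not\subseteq\V_0$ or $\abs{\V_1}>\abs{\V_2}$, and by (b) a vertex of $\V_1\setminus\V_0$ has no neighbor in $\V_2$.

For each neighbor $v$ of $v_0$, choose one edge $e$ joining $v$ to $v_0$ and take $Q_{v,v}$ in place of $x_e$ as the coordinate of $e$.
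This is an invertible linear change of coordinates, because $Q_{v,v}-x_e$ involves no chosen edge.
Let $b$ consist of the coordinates of the edges between $\V_1$ and $\V_2$, let $c$ consist of those of the other edges with an end in $\V_2$, and let $a$ consist of the rest.

An off-diagonal entry $Q_{u,v}$ is a linear form in $a$, $b$ or $c$ according as none, one or both of $u,v$ lie in $\V_2$.
Consider now a diagonal entry $Q_{v,v}$ with $v\in\V_1$.
If $v\in\V_0$, then it is one of the coordinates $a$.
If $v\notin\V_0$, then by (b) all edges at $v$ have both ends in $\V_1$, so it is a sum of coordinates from $a$.
In the same way, $Q_{v,v}$ is a linear form in $c$ for $v\in\V_2$.
Therefore
\[
\psi_G=\det Q=\det\begin{pmatrix}A(a)&B(b)\\B(b)^\top&C(c)\end{pmatrix},
\]
with blocks indexed by $\V_1$ and $\V_2$.
By (a) and \eqref{unbalanced}, Lemma~\ref{block} applies and gives $[Y_G]\equiv0\mod\TT$.
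The claim for $X_G$ follows from \eqref{proj}.
\end{proof}

\begin{exa}[The triangle]\label{triangle}
For the $3$-cycle $C_3$ and $\abs{\V_1}=\abs{\V_2}=1$, the coordinates above give $\psi_{C_3}=ac-b^2$.
So $X_{C_3}$ is the Veronese conic, and
\[
[Y_{C_3}]=[\PP^2]-[\PP^1]=\LL^2\equiv1\mod\TT.
\]
Thus condition (c) of Definition~\ref{fat} cannot be dropped.
\end{exa}

\section{Edges in series}\label{series}

We turn to Theorem~\ref{all}.
The next lemma removes a vertex of degree two.

\begin{lem}\label{subdivide}
Let $H=(\V,\E)$ be a connected graph with $\abs\V\ge3$, and let $u,v\in\V$ be distinct.
Form $H'$ by adding an edge from $u$ to $v$, and $H''$ by adding instead a path of length two from $u$ to $v$ through a new vertex.
Then
\[
[Y_{H''}]\equiv[Y_H]-[Y_{H'}]\mod\TT.
\]
\end{lem}

\begin{proof}
Set $f:=\psi_H$ and $g:=\sum_F\prod_{e\in F}x_e$, where $F$ runs over the spanning forests of $H$ with exactly two trees, one containing $u$ and the other $v$.
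With variables $z$, respectively $y,z$, for the new edges,
\[
\psi_{H'}=f+zg,\qquad\psi_{H''}=(y+z)f+yzg.
\]
As $\abs\V\ge3$, both $f$ and $g$ have positive degree, so $x=(x_e)_{e\in\E}$ is non-zero on $Y_{H'}$ and $Y_{H''}$.
Normalize the first non-zero entry of $x$ to be $1$.
Then $x$ ranges over the disjoint union $P$ of the standard affine cells of $\PP\KK^\E$, on which $f$ and $g$ are regular functions.
Over each of the following four loci in $P$, both $Y_{H'}$ and $Y_{H''}$ are products with the listed fibers.
\begin{center}
\begin{tabular}{ccc}
\toprule
locus in $P$ & fiber of $Y_{H'}$ & fiber of $Y_{H''}$\\
\midrule
$f\ne0$, $g\ne0$ & $\GG_m$ & $\AA^2\setminus\set{\eta\zeta=1}$\\
$f\ne0$, $g=0$ & $\AA^1$ & $\GG_m\times\AA^1$\\
$f=0$, $g\ne0$ & $\GG_m$ & $\GG_m\times\GG_m$\\
$f=0$, $g=0$ & $\emptyset$ & $\emptyset$\\
\bottomrule
\end{tabular}
\end{center}
In the first row, use the fiber coordinate $f+zg$ for $H'$.
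For $H''$ use $\eta=1+yg/f$ and $\zeta=1+zg/f$, which satisfy $\eta\zeta-1=\psi_{H''}\cdot g/f^2$.
In the second row use $z$ and $(y+z,z)$, and in the third $z$ and $(y,z)$.

The hyperbola $\set{\eta\zeta=1}$ has class $\TT$.
So modulo $\TT$ the classes of the two fibers add up to $1$ where $f\ne0$, and to $0$ where $f=0$.
It follows that $[Y_{H'}]+[Y_{H''}]\equiv[Y_H]\mod\TT$.
\end{proof}

\begin{exa}[Cycles]\label{cycles}
A path $H$ on $\ell-1\ge3$ vertices has a nexus.
Theorem~\ref{main} and Lemma~\ref{subdivide}, applied to the ends of $H$, give $[Y_{C_\ell}]\equiv-[Y_{C_{\ell-1}}]\mod\TT$.
With Example~\ref{triangle} we obtain
\[
[Y_{C_\ell}]\equiv(-1)^{\ell-1}\mod\TT\qquad(\ell\ge3).
\]
\end{exa}

\begin{cor}\label{thin}
Let $G$ be connected and loopless, and let $v_0$ be a vertex with at least three neighbors.
If every vertex outside $\V_0$ has degree at most two, then $[Y_G]\equiv0\mod\TT$.
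\end{cor}

\begin{proof}
We use induction on $\abs{\V\setminus\V_0}$.
If $\V=\V_0$, then $v_0$ is a fat nexus with $\V_2$ a single vertex, and Theorem~\ref{main} applies.
It also applies if $G$ has a nexus.
In the remaining case pick $w\in\V\setminus\V_0$.
Since $G$ has no nexus, $H:=G-w$ is connected and $w$ has two distinct neighbors $u,v$, both different from $v_0$.
Then $G=H''$ in Lemma~\ref{subdivide}.
Passing from $G$ to $H$ or $H'$ preserves $\V_0$ and raises no degree, so $[Y_H]\equiv[Y_{H'}]\equiv0\mod\TT$ by induction.
\end{proof}

\section{Wheels with subdivided spokes}\label{wheels}

Fix $\ell\ge3$ and number the vertices of $C_\ell$ consecutively by $0,\dots,\ell-1$.
Let $I\ne\emptyset$ and $J$ be disjoint sets of these vertices.
Define $W(I,J)$ by adding to $C_\ell$ a \emph{hub}, joined to each vertex of $I$ by an edge and to each vertex of $J$ by a path of length two (see Figure~\ref{wheel}).
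This graph is connected, simple and planar.

\begin{figure}[ht]
\begin{tikzpicture}[dot/.style={circle,fill=black,inner sep=1.2pt}]
\node[dot] at (0,0) {};
\foreach \k in {0,...,6} {
  \draw ({\k*360/7}:1.5) -- ({(\k+1)*360/7}:1.5);
  \node[dot] at ({\k*360/7}:1.5) {};
  \node at ({\k*360/7}:1.8) {\small$\k$};
}
\draw (0,0) -- (0:1.5);
\foreach \k in {2,...,5} {
  \draw (0,0) -- ({\k*360/7}:1.5);
  \node[dot] at ({\k*360/7}:0.75) {};
}
\end{tikzpicture}
\caption{The graph $W(\set0,\set{2,3,4,5})$ for $\ell=7$.}\label{wheel}
\end{figure}

\begin{prp}\label{count}
If $J\subseteq\set{2,\dots,\ell-2}$, then $[Y_{W(\set0,J)}]\equiv(-1)^\ell\cdot\abs J\mod\TT$.
\end{prp}

\begin{proof}
Applying Lemma~\ref{subdivide} to the subdivided spokes one at a time gives
\[
[Y_{W(\set0,J)}]\equiv\sum_{S\subseteq J}(-1)^{\abs S}\cdot[Y_{W(\set0\cup S,\emptyset)}]\mod\TT.
\]
The term with $S=\emptyset$ vanishes modulo $\TT$ because $0$ is a nexus.
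So do the terms with $\abs S\ge2$, by Corollary~\ref{thin} applied to the hub.

For $S=\set r$, the graph $W(\set{0,r},\emptyset)$ is $H''$ for $H=C_\ell$, $u=0$ and $v=r$.
In $H'$ the vertex $0$ has the three distinct neighbors $1$, $r$ and $\ell-1$, and all vertices other than $0$ and $r$ have degree two.
By Lemma~\ref{subdivide}, Corollary~\ref{thin} and Example~\ref{cycles},
\[
[Y_{W(\set{0,r},\emptyset)}]\equiv[Y_{C_\ell}]-0\equiv(-1)^{\ell-1}\mod\TT.
\]
Each $r\in J$ thus contributes $(-1)^\ell$ to the sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
Choose $\ell\in\set{\abs n+3,\abs n+4}$ with $(-1)^\ell\abs n=n$, and apply Proposition~\ref{count} to any $J\subseteq\set{2,\dots,\ell-2}$ with $\abs J=\abs n$.
\end{proof}

\begin{rmk}
For $\ell=2k$ and $J=\set{2,4,\dots,2k-2}$, we recover the wheel with $k$ spokes in which every edge but one spoke is subdivided, and the value $k-1$ found in \cite[Ex.~8.4]{DPSW21}.
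Our graphs do not replace the counter-example without edges in series given in \cite[Ex.~2.12]{DPSW21}.
\end{rmk}

\section*{Conclusion}

A nexus or fat nexus matters only through the block shape it gives to the Laplacian, and this shape splits off a torus from each piece of $Y_G$.
Lemma~\ref{block} makes no reference to graphs.
It applies equally to any configuration form that takes the same shape after a choice of basis and coordinates, and one may ask for a matroid condition that ensures this.

\end{document}
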